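# Separation of variables for the quantum Kowalevski gyrostat in two fields, and a new representation for the Kowalevski eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a separation of variables for the quantum Kowalevski gyrostat in two constant fields, and for the general $so(3,2)$ top of Reyman and Semenov-Tian-Shansky. The separating operator $M$ is built from a Baxter operator, which is an elementary integral over a product of two spheres. It sends each joint eigenfunction to a product $S(\lambda_1)\cdots S(\lambda_N)$, where $N$ is the number of degrees of freedom and $S$ solves an explicit fourth-order differential equation. Products belonging to different eigenvalues are linearly independent. For the ordinary Kowalevski top and gyrostat, with any value of the area integral, an explicit inversion gives a formula for every spectral projector. Commuting Baxter operators are also obtained for all $so(m,n)$ tops.

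## 1. Introduction

Let $I_1,\dots,I_N$ be commuting quantum integrals. A separation of variables (SoV), in the sense of [1, 2], is an operator $M$ such that

$$
I_r\psi=z_r\psi\quad(r=1,\dots,N)\qquad\Longrightarrow\qquad M\psi=\mathrm{const}\cdot\prod_{i=1}^N S(\lambda_i). \tag{1.1}
$$

Here $S$ must satisfy a one-dimensional equation with parameters $z_r$. Kuznetsov and Sklyanin [1] treat the three-particle Ruijsenaars model in three steps. They write $M$ as an integral, prove an operator form of the characteristic equation of the Lax matrix, and invert $M$. Behind their work lies the general problem of extracting a SoV from a given Lax matrix.

The Kowalevski top is an old test case for this problem. Its classical equations were separated in 1889 [3], and its quantum integral was found in 1933 [4]. The separation has been used for semiclassical quantization [5], and a quantum inverse scattering treatment exists when the area integral vanishes [6].

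Reyman and Semenov-Tian-Shansky [7] found a Lax matrix for the top and extended it to a gyrostat in two fields, which has three degrees of freedom. Kuznetsov [8] noted that no SoV related to this Lax matrix was known. For two fields, the classical separations in [9] concern only special invariant submanifolds. We know of no published quantum SoV for two fields, or for one field with nonzero area integral.

In this paper we carry out the first two steps for the general $so(3,2)$ top and for the gyrostat in two fields, and we show that $M$ separates the joint spectrum (Theorem 1). For one field we also carry out the third step explicitly (Theorem 2).

Several ideas are borrowed. Integral Baxter operators go back to Pasquier and Gaudin [10]. Forming $M$ from a product of Baxter operators is the method of Kuznetsov, Mangazeev and Sklyanin [11]. Our kernel was suggested by the interpretation of Baxter operators as Hecke operators [12]. Commuting quantum integrals for twisted Lax matrices are constructed in [13], although we do not use that result. Appendix B follows Gutzwiller's use of Hill determinants [14].

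Sections 2 and 3 describe the classical and quantum models. Section 4 defines $M$ and proves the main theorem, apart from the quantum characteristic equation, which is derived in Section 5. Section 6 gives the inversion for one field, and Section 7 lists what remains open. Two appendices contain auxiliary calculations.

## 2. Classical top

The variables are an angular momentum $J\in\mathbb R^3$, a rotor momentum $L$, and a $3\times2$ matrix $F$ whose columns $F_1,F_2$ are the fields. Fix a real $3\times2$ matrix $A=(A_1,A_2)$ and a real $\kappa\neq0$. Write $\langle A,F\rangle=\operatorname{tr}A^TF$ and $|A|^2=\langle A,A\rangle$. The Hamiltonian is

$$
H=J^2+L^2-\tfrac{\kappa}{2}\langle A,F\rangle . \tag{2.1}
$$

Let $b^\perp$ denote $b\in\mathbb R^2$ turned through $\pi/2$. After a rescaling, the Lax matrix of [7] acts on $(a,b)\in\mathbb C^3\oplus\mathbb C^2$ by

$$
\mathcal L(\lambda)(a,b)=\bigl(Yb-2iJ\times a,\;\;Y^Ta-2iL\,b^\perp\bigr),\qquad Y=\lambda A-\kappa\lambda^{-1}F. \tag{2.2}
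$$

Its characteristic polynomial is $\mu(\mu^4-C\mu^2+\Pi^2)$, where $\Pi$ is a vector with five components:

$$
C=4J^2+4L^2+|Y|^2,\qquad \Pi=\bigl(Y_1\times Y_2-4LJ,\;\;2J\cdot Y_1,\;\;2J\cdot Y_2\bigr). \tag{2.3}
$$

The proofs use only the notation of this section. The integration variables below are a quantum counterpart of the eigenvector $(a,b)$.

## 3. Quantization

It costs nothing to begin in any dimension. Let $\mathcal G=SO(m)\times SO(n)$ with $m\ge n\ge2$. For $g=(g_1,g_2)\in\mathcal G$ put $F=g_1F_0g_2^T$, where $F_0$ is an $m\times n$ diagonal matrix with entries $f_1\ge\dots\ge f_n\ge0$. For $X$ in the Lie algebra of $\mathcal G$ define

$$
(\hat X\psi)(g)=-i\frac{d}{dt}\psi(e^{tX}g)\Big|_{t=0},\qquad H=\sum_X\hat X^2-\tfrac{\kappa}{2}\langle A,F\rangle . \tag{3.1}
$$

The sum runs over the standard basis $E_{ij}-E_{ji}$ of each factor, which we declare orthonormal. The operator $H$ is elliptic and self-adjoint on $L^2(\mathcal G)$, with compact resolvent.

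For $(m,n)=(3,2)$ the generators are $J_1,J_2,J_3,L$. The columns of $F$ are vector operators, and $[L,F_1]=iF_2$, $[L,F_2]=-iF_1$. Read (2.3) as operators, put $\theta=\lambda\partial_\lambda$, and define

$$
\mathcal D=\theta^4-\theta(C+1)\theta+\Pi^2+4L^2-|Y|^2. \tag{3.2}
$$

Expansion in $\lambda$ gives

$$
\begin{aligned}
\mathcal D={}&\theta^4-(4H+1)\theta^2+K+\lambda^2\bigl(G_A-|A|^2(\theta+1)^2\bigr)+\lambda^4|A_1\times A_2|^2\\
&+\kappa^2\lambda^{-2}\bigl(G_F-(f_1^2+f_2^2)(\theta-1)^2\bigr)+\kappa^4\lambda^{-4}f_1^2f_2^2 .
\end{aligned}\tag{3.3}
$$

With $V=4LJ+\kappa(A_1\times F_2+F_1\times A_2)$, and braces denoting anticommutators, the coefficients are the symmetric operators

$$
\begin{aligned}
G_A&=4\sum_i(J\cdot A_i)^2-2(A_1\times A_2)\cdot V,\\
G_F&=4\sum_i(J\cdot F_i)^2-2(F_1\times F_2)\cdot V,\\
K&=V^2-4\kappa\sum_i\{J\cdot A_i,J\cdot F_i\}+2\kappa^2(A_1\times A_2)\cdot(F_1\times F_2)+4L^2+2\kappa\langle A,F\rangle .
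\end{aligned}\tag{3.4}
$$

Their commutativity will follow from the construction. All of them commute with the *parity* $\sigma$, which is right translation by $(\operatorname{diag}(-1,-1,1),-1)$.

We consider three systems.

1. **The general top.** Here $A$ is arbitrary, $N=4$, and the integrals are $H,K,G_F,G_A$.

2. **The Kowalevski gyrostat in two fields.** Take $A=(e_1,e_2)$ and impose $J_3+L=-\gamma$ with $\gamma\in\mathbb Z$. Restriction to $g_2=1$ identifies the state space with $L^2(SO(3))$, and
$$
H=J_1^2+J_2^2+J_3^2+(J_3+\gamma)^2-\tfrac\kappa2(F_{11}+F_{22}),\qquad G_A=4(H-\gamma^2).
$$
Here $N=3$ and the integrals are $H,K,G_F$. The top without rotor is the case $\gamma=0$.

3. **The gyrostat in one field.** In system 2 take $f_1=1$, $f_2=0$, and fix the area integral $J\cdot g_1e_1=\ell\in\mathbb Z$. Then $G_F=4\ell^2$, $N=2$, and the integrals are $H,K$.

## 4. Operator $M$

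For a unit vector $a$ put $R_a=2aa^T-1$. For $(a,b)\in S^{m-1}\times S^{n-1}$ define

$$
(\hat R\psi)(g_1,g_2)=\psi(R_ag_1R_{e_1},\,R_bg_2R_{e_1}).
$$

This is a unitary involution. It changes $F$ into $R_aFR_b$, so it commutes with $a\cdot Fb$. The Baxter operator is

$$
Q(\lambda)=\int_{S^{m-1}\times S^{n-1}}\Phi\,da\,db,\qquad \Phi=\exp\bigl(\lambda\,a\cdot Ab+\kappa\lambda^{-1}a\cdot Fb\bigr)\,\hat R, \tag{4.1}
$$

with measures of total mass one. It is bounded, even and holomorphic in $\lambda\in\mathbb C^*$, and Hermitian for real $\lambda$. For $(m,n)=(3,2)$ it commutes with $\sigma$ and preserves the state spaces of systems 2 and 3.

Fix a point $g_0\in\mathcal G$ and put

$$
(M\psi)(\lambda_1,\dots,\lambda_N)=\bigl(Q(\lambda_1)\cdots Q(\lambda_N)\psi\bigr)(g_0). \tag{4.2}
$$

**Theorem 1.** *Consider the general top or the Kowalevski gyrostat in two fields, with $f_1>f_2>0$.*

1. *The integrals commute with one another and with $Q(\lambda)$. Together with $\sigma$ they have an orthonormal basis of joint eigenfunctions.*

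2. *Every joint eigenfunction $\psi$ of the integrals and $\sigma$ satisfies*
$$
M\psi=\psi(g_0)\,S(\lambda_1)\cdots S(\lambda_N). \tag{4.3}
$$
*The function $S$ is nonzero, even and holomorphic on $\mathbb C^*$, and depends only on the eigenvalues. It solves the separated equation $\mathcal DS=0$, in which the integrals in (3.3) are replaced by their eigenvalues.*

3. *For fixed parity, the products in (4.3) belonging to distinct points of the joint spectrum are linearly independent. Thus, if $\varphi$ is a finite sum of eigenfunctions of that parity, $M\varphi$ determines the value at $g_0$ of each spectral component of $\varphi$.*

Lemma 1 and Propositions 1 and 2 hold for all $m,n$.

Let $l_X$ be $-i$ times the vector field by which $X$ rotates $(a,b)$. Call $X$ *transversal* at $(a,b)$ if it anticommutes with $(R_a,R_b)$. The transversal elements form the orthogonal complement of the stabilizer of $(a,b)$. Put $T=e^{\kappa\lambda^{-1}a\cdot Fb}\hat R$ and $\mu=a\cdot Yb$.

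**Lemma 1.** *For every $X$ we have $[\hat X,T]=-l_XT$. If $X$ is transversal, then*

$$
\{\hat X,T\}=-\kappa\lambda^{-1}l_X(a\cdot Fb)\,T,\qquad 2\hat X\Phi=-l_X\Phi+(l_X\mu)\Phi. \tag{4.4}
$$

*Moreover $\theta\Phi=\mu\Phi$.*

**Proof.** The first identity expresses covariance under simultaneous rotation of $g$ and $(a,b)$. For transversal $X$, the operator $\hat X$ anticommutes with $\hat R$, so $\{\hat X,T\}=[\hat X,e^{\kappa\lambda^{-1}a\cdot Fb}]\hat R$. Add the commutator to the anticommutator and multiply by $e^{\lambda a\cdot Ab}$ to get the second formula in (4.4). The last claim is immediate. ∎

**Proposition 1.** $[H,Q(\lambda)]=0$.

**Proof.** Lemma 1 gives $[\sum\hat X^2,T]=-\sum l_X\{\hat X,T\}$. Multiply by $e^{\lambda a\cdot Ab}$ and integrate by parts. The resulting sum does not depend on the orthonormal basis, and only transversal $X$ contribute to it. Hence

$$
\Bigl[\sum\hat X^2,Q\Bigr]=-\kappa\int\sum_X l_X(a\cdot Ab)\,l_X(a\cdot Fb)\,\Phi=\kappa\int\langle A,F^\top\rangle\Phi .
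$$

Here $F^\top$ denotes the projection of $F$ on the tangent space of the manifold of matrices $ab^T$. It equals $\frac12(F-R_aFR_b)$. Therefore $[\langle A,F\rangle,\Phi]=2\langle A,F^\top\rangle\Phi$, and the two contributions to $[H,Q]$ cancel. ∎

**Proposition 2.** $[Q(\lambda_1),Q(\lambda_2)]=0$.

**Proof.** We may take $\lambda_1,\lambda_2$ real. The value $(Q(\lambda_1)Q(\lambda_2)\psi)(g)$ is the integral over $a,b,a',b'$ of $e^E\psi(R_{a'}R_ag_1,R_{b'}R_bg_2)$, where

$$
E=\lambda_1a\cdot Ab+\frac{\kappa}{\lambda_1}a\cdot Fb+\lambda_2a'\cdot Ab'+\frac{\kappa}{\lambda_2}(R_aa')\cdot F(R_bb').
$$

Rotate the pair $a,a'$ in its own plane through an angle $\phi$, and the pair $b,b'$ in its own plane through $\chi$. This changes neither the measure nor the argument of $\psi$. We may therefore average $e^E$ over $\phi$ and $\chi$.

Identify both planes with $\mathbb C$, so that

$$
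a,a'=e^{i(\phi\mp\vartheta/2)},\qquad b,b'=e^{i(\chi\mp\vartheta'/2)}.
$$

On these planes $a\cdot Ab=\operatorname{Re}(A_+ab+A_-a\bar b)$ for some complex numbers $A_\pm$, and likewise for $F$. Put $\omega_\pm=e^{i(\vartheta\pm\vartheta')/2}$. Using $R_aa'=a^2\overline{a'}$, we obtain $E=\sum_\pm\operatorname{Re}\bigl(e^{i(\phi\pm\chi)}Z_\pm\bigr)$ with

$$
Z_\pm=\bigl(\lambda_1\omega_\pm^{-1}+\lambda_2\omega_\pm\bigr)\Bigl(A_\pm+\frac{\kappa F_\pm}{\lambda_1\lambda_2\,\omega_\pm^{2}}\Bigr). \tag{4.5}
$$

The average of $e^E$ is the product of modified Bessel functions $I_0(|Z_+|)\,I_0(|Z_-|)$. By (4.5), this is symmetric in $\lambda_1,\lambda_2$. ∎

From now on $(m,n)=(3,2)$. The next statement is the quantum characteristic equation. It is proved in Section 5.

**Proposition 3.** *We have $\mathcal D\Phi=\sum_Xl_X(O_X\Phi)$, where the $O_X$ are differential operators on $\mathcal G$ depending polynomially on $a,b,\lambda^{\pm1}$. Consequently $\mathcal DQ(\lambda)=0$.*

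**Proof of Theorem 1.** By Propositions 1 and 2, the operators $H$, $\sigma$ and all $Q(\lambda)$ have an orthonormal basis of smooth joint eigenfunctions. Let $\psi$ belong to this basis, with $Q(\lambda)\psi=S(\lambda)\psi$ and $\sigma\psi=\epsilon\psi$.

Put $\lambda=\kappa/(it)$ and let $t\to+\infty$. The phase $a\cdot Fb$ has the eight critical points $(\pm g_1e_r,\pm g_2e_r)$, $r=1,2$. They are nondegenerate because $f_1>f_2>0$. At these points $(\hat R\psi)(g)$ equals $\psi(g)$ for $r=1$ and $\epsilon\psi(g)$ for $r=2$. Opposite points contribute equally. Stationary phase gives

$$
S\sim t^{-3/2}\sum_{r=1,2}\sum_\pm c_{r\pm}\,\epsilon^{r-1}e^{\pm if_rt}\bigl(1+O(t^{-1})\bigr), \tag{4.6}
$$

with nonzero constants $c_{r\pm}$ independent of $\psi$. The expansion exists to all orders and may be differentiated. In particular $S\ne0$.

Apply Proposition 3 to $\psi$. It shows that $S(\lambda)(K+\lambda^2G_A+\kappa^2\lambda^{-2}G_F)\psi$ is a multiple of $\psi$ for every $\lambda$. Thus $\psi$ is an eigenfunction of $K$, $G_A$ and $G_F$, and $S$ solves the separated equation. This proves part 1.

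At $t=\infty$ the separated equation has an irregular singularity with four distinct exponential factors $e^{\pm if_rt}$. It therefore has a fundamental system on the positive ray with the four asymptotic behaviours in (4.6). A solution is determined by its four leading coefficients. Hence $S$ depends only on $\epsilon$ and the eigenvalues of the integrals. So $Q(\lambda)$ is scalar on each joint eigenspace, which proves part 2.

For part 3, write the separated equation as $(D_0+\sum_rz_rB_r)S=0$, where

$$
(B_r)=(-4\theta^2,\;1,\;\kappa^2\lambda^{-2},\;\lambda^2)\qquad\text{or}\qquad(B_r)=(4\lambda^2-4\theta^2,\;1,\;\kappa^2\lambda^{-2})
$$

for $N=4$ and $N=3$ respectively. Let $\mathcal S=\det\bigl(B_r(\lambda_i)\bigr)$. Let $\mathcal S_r$ be the same determinant with column $r$ replaced by $-D_0$. Entries in different rows commute, so Cramer's rule gives

$$
\mathcal S_r\Psi=z_r\mathcal S\Psi,\qquad \Psi=\prod_iS(\lambda_i). \tag{4.7}
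$$

Suppose a finite sum $\sum_\alpha c_\alpha\Psi_\alpha$ vanishes. Expand it by (4.6) in each variable, and retain the part with exponential $e^{i(f_2t_1+f_1t_2+\dots+f_1t_N)}$. This yields a relation between nonzero formal series $\tilde\Psi_\alpha$, each of which satisfies (4.7).

On such series $\mathcal S$ is injective. Indeed, it multiplies the term of highest total degree by the determinant with rows

$$
\bigl(4f_{(i)}^2t_i^2,\;1,\;-t_i^2,\;-\kappa^2t_i^{-2}\bigr),
$$

where $f_{(1)}=f_2$, the other $f_{(i)}$ equal $f_1$, and the last column is absent when $N=3$. Add $4f_1^2$ times the third column to the first. The determinant becomes $4(f_2^2-f_1^2)t_1^2$ times a nonzero determinant of Vandermonde type.

Applying $\mathcal S_r$ to the relation now gives $\sum c_\alpha z_r^{(\alpha)}\tilde\Psi_\alpha=0$. By iteration, $z_r$ may be replaced by any polynomial in $z$. The points $z^{(\alpha)}$ are distinct, so all $c_\alpha$ vanish. ∎

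## 5. Separated equation

We prove Proposition 3. Write $O\simeq O'$ if $(O-O')\Phi$ has the form $\sum l_X(O_X\Phi)$. A dot denotes $\lambda\partial_\lambda$, so that $\ddot Y=Y$. By Lemma 1, $\theta$ acts on the coefficient $O$ of $\Phi$ by

$$
\theta O=\dot O+O\mu .
$$

The relation $\simeq$ is preserved by $\theta$, and by left multiplication by operators independent of $(a,b)$.

Let $u_\perp$ be the part of a vector $u$ orthogonal to $a$, and write $(u,u')=u_\perp\cdot u'_\perp$. Put

$$
\begin{gathered}
p=Yb,\qquad q=Yb^\perp,\qquad \mu=a\cdot p,\qquad w=a\cdot q,\qquad \delta=a\cdot(p\times q),\\
j=2a\cdot J,\qquad \nu=j^2+(q,q),\qquad \varepsilon=\delta+iwj .
\end{gathered}
$$

The operator $j$ commutes with $\mu,w,\dot\mu,\dot w$. The reduction rules used below are derived in Appendix A.

**Quadratic terms.** Rules (A.2), (A.3) and (A.6) give

$$
2J\simeq ja-ia\times p,\qquad 4J^2\simeq j^2-(p,p)+2\dot\mu,\qquad 4L^2\simeq\dot\mu-w^2 .
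$$

Also $\theta^21=\mu^2+\dot\mu$. Therefore

$$
C-\theta^21\simeq\nu+2\dot\mu,\qquad \theta^21-4L^2\simeq\mu^2+w^2. \tag{5.1}
$$

**The vector $\Pi$.** We have $Y_1\times Y_2=p\times q=\delta a+\mu\,a\times q-w\,a\times p$. By (A.3) and (A.4),

$$
4LJ\simeq-iwja-w\,a\times p-a\times\dot q,\qquad 2J\cdot Y_i\simeq\mu j\,b_i-i\varepsilon\,b_i^\perp .
$$

Thus $\Pi\simeq\theta\xi+\eta\varepsilon$, where $\xi=(a\times q,\,jb)$ and $\eta=(a,\,-ib^\perp)$. Multiplying by $\Pi$ on the left gives

$$
\Pi^2\simeq\theta(\Pi\cdot\xi)-\dot\Pi\cdot\xi+(\Pi\cdot\eta)\varepsilon. \tag{5.2}
$$

**First term of (5.2).** Here

$$
\Pi\cdot\xi=\mu(q,q)-w(p,q)-4LJ\cdot(a\times q)+2(p\cdot J)j .
$$

Rules (A.6), (A.3) and (A.5) give

$$
\begin{aligned}
4LJ\cdot(a\times q)&\simeq-w(p,q)+2w\dot w-(q,\dot q)+(p,\dot p)-2\mu,\\
2(p\cdot J)j&\simeq\mu j^2-(p,\dot p)+2\mu .
\end{aligned}
$$

Hence

$$
\Pi\cdot\xi\simeq\mu\nu-2w\dot w+(q,\dot q)-2(p,\dot p)+4\mu. \tag{5.3}
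$$

**Second term.** Since $\dot\Pi\cdot\xi=(\dot p\times q+p\times\dot q)\cdot(a\times q)+2(\dot p\cdot J)j$, rule (A.5) gives

$$
\dot\Pi\cdot\xi\simeq\dot\mu\nu-w(\dot p,q)-\dot w(p,q)+\mu(q,\dot q)-i\,a\cdot(p\times\dot p)\,j-(\dot p,\dot p)+2\dot\mu. \tag{5.4}
$$

**Third term.** We have $\Pi\cdot\eta=\delta-(2L+iw)j-2iq_\perp\cdot J$. Use (A.3) for the middle summand. For the last summand, move $J$ past $\delta$ and $w$ by (A.1), then use (A.4) with $t=\delta q_\perp$ and (A.5) with $t=wq_\perp$. The results are

$$
\begin{aligned}
(2L+iw)j\varepsilon&\simeq ij\,a\cdot(p\times\dot p+q\times\dot q)-\dot\mu j^2,\\
2(q_\perp\cdot J)\delta&\simeq-i\delta^2+i\dot\mu(q,q)-i\dot w(p,q),\\
2(q_\perp\cdot J)wj&\simeq i\,a\cdot(q\times\dot q)\,j-iw\delta j-w(\dot p,q)-(q,q)+2w^2 .
\end{aligned}
$$

Combining these and using (A.7) for $q$, we obtain

$$
(\Pi\cdot\eta)\varepsilon\simeq\dot\mu\nu-ij\,a\cdot(p\times\dot p)-w(\dot p,q)-\dot w(p,q)-(\dot q,\dot q)+2w^2 .
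$$

Subtract (5.4) and use (A.7) for $p$:

$$
(\Pi\cdot\eta)\varepsilon-\dot\Pi\cdot\xi\simeq(p,p)-(\dot q,\dot q)-\mu(q,\dot q)+2w^2-2\dot\mu. \tag{5.5}
$$

**Summation.** By (5.1),

$$
(\theta^4-\theta C\theta)1\simeq\theta\bigl[\,2\langle Y,\dot Y\rangle-\theta(\nu+2\dot\mu)\bigr].
$$

Here

$$
\langle Y,\dot Y\rangle=\mu\dot\mu+w\dot w+(p,\dot p)+(q,\dot q),\qquad \theta(\nu+2\dot\mu)=\mu\nu+2(q,\dot q)+2\mu\dot\mu+2\mu .
$$

Adding (5.3) to the square bracket leaves $(q,\dot q)+2\mu$. Applying $\theta$ to this gives

$$
\mu(q,\dot q)+(\dot q,\dot q)+(q,q)+2\mu^2+2\dot\mu .
$$

Together with (5.2) and (5.5), this yields

$$
(\theta^4-\theta C\theta+\Pi^2)1\simeq(p,p)+(q,q)+2\mu^2+2w^2\simeq|Y|^2+\theta^21-4L^2,
$$

where the last step is (5.1). By (3.2), $\mathcal D1\simeq0$. ∎

## 6. Inversion for one field

Consider system 3. Laplace's method on the real axis replaces (4.6) and shows that $S\ne0$. The proof of Theorem 1(1) then gives a joint eigenbasis of $H$ and $K$. Let $z=(h,k)$ denote the eigenvalues of $H+\frac14$ and $K/16$.

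It is convenient to pass to Laurent coefficients and interpolate them. For $s>-1$ put

$$
Q_s=\int_{a\cdot Fb>0}\;\sum_{r\ge0}\frac{\kappa^r(a\cdot Ab)^r(a\cdot Fb)^{s+r}}{r!\,\Gamma(s+r+1)}\,\hat R\,da\,db. \tag{6.1}
$$

For even $s\ge0$ this is half the coefficient of $(\kappa/\lambda)^s$ in $Q(\lambda)$. We take that property as the definition for negative even $s$. Set

$$
\mathbf Q(u)=\frac{4^{u+1}Q_{2u}}{\Gamma(u+\frac12+\ell)\,\Gamma(u+\frac12-\ell)}. \tag{6.2}
$$

In these variables the separating operator is $\mathbf Q(u_1)\mathbf Q(u_2)$, followed by evaluation at $g_0$. Substitution in (3.3) turns the separated equation into

$$
y(u-1)=P_0(u)y(u)+P_1(u)y(u+1)+P_2(u)y(u+2), \tag{6.3}
$$

where, with $c=\kappa/4$ and $\rho(u)=(u+\frac12)^2-\ell^2$,

$$
\begin{aligned}
P_0&=u^4-hu^2+k,\\
P_1&=c^2\rho(u)\bigl(h-\tfrac14-\gamma^2-2(u+\tfrac12)^2\bigr),\\
P_2&=c^4\rho(u)\rho(u+1).
\end{aligned}
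$$

By Appendix B, (6.3) has a unique solution $y(u;z)$ with $\Gamma(u+1)^4y\to1$ as $u\to+\infty$. It is entire in $u$ and $z$.

The adjoint equation is

$$
\tilde y(u+1)=P_0(u)\tilde y(u)+P_1(u-1)\tilde y(u-1)+P_2(u-2)\tilde y(u-2). \tag{6.4}
$$

We need two of its solutions.

- The solution $\tilde y_1$ on $|\ell|+\frac12+\mathbb Z_{\ge0}$ with $\tilde y_1(|\ell|+\frac12)=1$. No earlier values are needed, because $\rho(|\ell|-\frac12)=0$. Its values are polynomials in $z$.
- The solution $\tilde y_2(u)=y(-u)$.

Define the bilinear expression

$$
\begin{aligned}
[\tilde y,y](u)={}&\tilde y(u+1)y(u)+\tilde y(u)P_1(u)y(u+1)\\
&+\tilde y(u)P_2(u)y(u+2)+\tilde y(u-1)P_2(u-1)y(u+1).
\end{aligned}\tag{6.5}
$$

It is 1-periodic when $y$ solves (6.3) and $\tilde y$ solves (6.4). Put

$$
W_1(z)=y(|\ell|-\tfrac12;z),\qquad W_2(z)=[\tilde y_2,y](0),\qquad(\Lambda y)(u)=c^2\rho(u)y(u+1)-u^2y(u).
$$

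**Theorem 2.** *For the Kowalevski gyrostat in one field the following hold.*

1. *Every joint eigenfunction satisfies $\mathbf Q(u_1)\mathbf Q(u_2)\psi=y(u_1;z)\,y(u_2;z)\,\psi$.*

2. *The set $\mathcal Z=\{W_1=W_2=0\}\subset\mathbb C^2$ is discrete and contains the joint spectrum.*

3. *For $z_0\in\mathcal Z$, let $E(z_0)$ be the orthogonal projector on the corresponding joint eigenspace, taken to be zero if $z_0$ is not an eigenvalue. For every continuous state $\varphi$,*
$$
E(z_0)\varphi=\operatorname*{Res}_{z=z_0}\frac{dh\wedge dk}{W_1(z)W_2(z)}\sum_{u_1,u_2}\tilde y_1(u_1;z)\,\tilde y_2(u_2;z)\,(\Lambda_1-\Lambda_2)\,\mathbf Q(u_1)\mathbf Q(u_2)\varphi. \tag{6.6}
$$
*Here $u_1\in|\ell|+\frac12+\mathbb Z_{\ge0}$ and $u_2\in\mathbb Z$. The operator $\Lambda_i$ acts on $u_i$, and $\operatorname{Res}$ is the Grothendieck residue. The series converges uniformly on $\mathcal G$.*

At a simple point of $\mathcal Z$, the right side of (6.6) is the series at $z_0$ divided by the Jacobian $\partial(W_1,W_2)/\partial(h,k)$. Every eigenfunction is thus represented through products of solutions of a one-dimensional equation.

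**Proof.** *Part 1.* Put $\beta=\kappa/\lambda$. In the region $a\cdot Fb>0$, multiply the identity of Proposition 3 by $\beta^{-s-1}/2\pi i$ and integrate along a Hankel contour. This turns $\Phi$ into the kernel of (6.1). For large $s$, the extension of that kernel by zero has as many derivatives as we need. The divergence then integrates to zero, so $\mathbf Q(u)$ satisfies (6.3) with the operators acting on the left.

As $s\to\infty$, the kernel concentrates where $(\hat R\varphi)(g)=\varphi(g)$. Its normalization follows from

$$
\int_{a\cdot Fb>0}(a\cdot Fb)^{2u}\,da\,db=\frac{\Gamma(u+\frac12)}{2\sqrt\pi\,(2u+1)\,\Gamma(u+1)}. \tag{6.7}
$$

Consequently $\Gamma(u+1)^4\mathbf Q(u)$ is bounded in the supremum norm for large $u$, and tends to the identity on continuous functions.

Let $\psi$ be a joint eigenfunction and $\varphi$ a smooth state. Uniqueness of $y$ gives

$$
\langle\psi,\mathbf Q(u)\varphi\rangle=y(u;z)\langle\psi,\varphi\rangle
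$$

for large $u$. This extends to $u>-\frac12$ by analyticity, and to all integers by the recurrence for the Laurent coefficients. Part 1 follows.

*Part 2.* As $u$ decreases to $|\ell|-\frac12$, the operator $\mathbf Q(u)$ tends to zero. For $\ell\ne0$, the denominator of (6.2) has a pole while the numerator stays bounded. For $\ell=0$, the denominator has a double pole, while $\|Q_s\|=O(1/(s+1))$ by (6.7). Hence $W_1=0$ on the spectrum.

For integers $u\to-\infty$, the Laurent coefficient $Q_{2u}$ is $O(\mathrm{const}^{|u|}/(2|u|)!)$. So $\mathbf Q(u)$ grows at most exponentially, and so does $y(u;z)$ when $z$ is in the spectrum. Since $\tilde y_2(u)$ decays factorially, (6.5) tends to zero. Hence $W_2=0$ on the spectrum. Discreteness is Lemma 2 in Appendix B.

*Part 3.* Let $z'=(h',k')$ lie in the spectrum and let $z$ be arbitrary. Put $y'=y(\cdot\,;z')$, and take the coefficients in (6.5) at $z$. Equations (6.3) and (6.4) give

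$$
[\tilde y_i,y'](u-1)-[\tilde y_i,y'](u)=\tilde y_i(u)\bigl((h'-h)\Lambda+k'-k\bigr)y'(u).
$$

Sum over the range of $u_i$. The lower boundary term vanishes by the proof of part 2. The upper one is $W_i(z)$, because $y'/y\to1$ and $\tilde y_i=O(\Gamma(u)^4)$. Thus

$$
W_i(z)=\alpha_i(z)(h-h')+\beta_i(z)(k-k'),\qquad\alpha_i=\sum\tilde y_i\Lambda y',\quad\beta_i=\sum\tilde y_iy'. \tag{6.8}
$$

The terms are $O(u^{-2})$ at $+\infty$ and decay factorially at $-\infty$, locally uniformly in $z$. The same bounds hold for the operator series in (6.6).

By part 1, that series multiplies the $z'$-component of $\varphi$ by $\alpha_1\beta_2-\alpha_2\beta_1$. There are two cases.

- If $z_0=z'$, this determinant has residue 1, by (6.8) and the transformation law for residues [15, Ch. 5].
- If $z_0\ne z'$, one of $h-h'$ and $k-k'$ is invertible near $z_0$. Cramer's rule then puts the determinant in the local ideal $(W_1,W_2)$, so its residue is zero.

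This proves (6.6). ∎

## 7. Discussion

The construction rests on the first-order relations (4.4). With the derivative $l_X\Phi$ omitted, they say that $(a,b)$ is an eigenvector of the Lax matrix (2.2) with eigenvalue $\mu$. Integrating over this eigenvector replaces the choice of a normalization of the Baker–Akhiezer function, which is the difficulty emphasized in [1].

Three questions are not settled here.

First, we have not proved that the joint spectrum is simple. If an eigenspace has dimension greater than one, a single base point $g_0$ detects only one linear functional on it. Formula (6.6) holds for any multiplicity.

Second, for two fields we have the independence statement of Theorem 1(3), but no explicit inverse like (6.6).

Third, Propositions 1 and 2 give commuting Baxter operators for every $so(m,n)$ top, but the separated equation has been derived only for $so(3,2)$. We expect an analogous equation in all dimensions.

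## Appendix A. Reduction rules

We use the notation of Section 5. The commutation relations give

$$
t_i[2J_i,p]=-it\times(p-\dot p),\qquad[2L,p]=i(q-\dot q),\qquad[2L,q]=-i(p-\dot p). \tag{A.1}
$$

The first relation also holds for $q$. All of them remain true when dotted and undotted letters are exchanged.

Let $l=-ia\times\nabla_a$, and let $l_0$ be the generator rotating $b$. Then $l\mu=-ia\times p$ and $l_0\mu=-iw$. Lemma 1 and integration by parts give, for any $O$,

$$
O\,2J_\perp\simeq lO-iO\,a\times p,\qquad O\,2L\simeq l_0O-iOw. \tag{A.2}
$$

If $O$ is built from $a,j,p,q,\dot p,\dot q$, then (A.1) and (A.2) imply

$$
2LO\simeq-iOw+\partial O. \tag{A.3}
$$

Here $\partial$ is the derivation that annihilates $a$ and $j$ and sends $(p,q,\dot p,\dot q)$ to $(-i\dot q,\,i\dot p,\,-iq,\,ip)$.

Let $t$ be a vector field tangent to $S^2$ whose components are functions of $a,b,F$. Then

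$$
2t\cdot J\simeq-ia\cdot(p\times t)+l\cdot t, \tag{A.4}
$$

$$
2(t\cdot J)j\simeq\bigl(-ia\cdot(p\times t)+l\cdot t\bigr)j-(t,\dot p)-\operatorname{div}t. \tag{A.5}
$$

We use these together with $l\cdot(a\times t)=-i\operatorname{div}t$. For a vector $u$ independent of $a$ we also have $l\cdot u_\perp=0$ and $\operatorname{div}u_\perp=-2a\cdot u$.

Rule (A.4) is immediate from (A.2). For (A.5), the identities $[2J,j]=4ia\times J$ and $lj=-2ia\times J$ give

$$
2(t\cdot J)j\simeq t_i\,j\,(l_i\mu)+(l\cdot t)j-2i(a\times t)\cdot J .
$$

Now use $[j,l\mu]=(p-\dot p)_\perp$, and apply (A.4) to $a\times t$.

Finally, for $u=p$ or $u=q$, rules (A.1) and (A.4) give

$$
2J\cdot(a\times u)\simeq-i(p,u)+2ia\cdot\dot u, \tag{A.6}
$$

$$
[\,j,\;a\cdot(u\times\dot u)\,]=i(u,u)-i(\dot u,\dot u). \tag{A.7}
$$

## Appendix B. The difference equation

For $v=\Gamma(u+1)^4y$, equation (6.3) reads

$$
v(u-1)-v(u)=O(u^{-2})v(u)+O(u^{-4})v(u+1)+O(u^{-8})v(u+2).
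$$

Summation from $+\infty$ gives a contraction on bounded functions in a right half-plane, locally uniformly in $z$. This proves the existence and holomorphy of $y$, and its uniqueness on each progression $u+\mathbb Z$. The recurrence extends $y$ to an entire function. The same estimate for (6.4) shows that its solutions are $O(\Gamma(u)^4)$ as $u\to+\infty$.

**Lemma 2.** *The set $\mathcal Z$ is discrete.*

**Proof.** Write $P_0=(u^2-x_1^2)(u^2-x_2^2)$ with $|x_1|\ge|x_2|$. The function $\Delta(u)=[\tilde y_2,y](u)$ is entire and 1-periodic. It is also even, because (6.5) gives $\Delta(-u-1)=\Delta(u)$. For $c=0$, the functions $y$ and $\Delta$ become

$$
y_0=\prod_{i,\pm}\frac1{\Gamma(u+1\pm x_i)},\qquad\Delta_0=\frac1{4\pi^4}\prod_i(\cos2\pi u-\cos2\pi x_i).
$$

Put

$$
\tau(u)=\sum_{v\in u+\mathbb Z}\left(\left|\frac{P_1(v)}{P_0(v)P_0(v+1)}\right|+\left|\frac{P_2(v)}{P_0(v)P_0(v+1)P_0(v+2)}\right|\right).
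$$

Then $\tau(-u)=\tau(u)$. Iterating the recurrence for $y/y_0$ gives $|y/y_0-1|\le e^{\tau}-1$. By (6.5), $\Delta/\Delta_0\to1$ whenever $\tau\to0$.

For fixed $z$, we have $\tau\to0$ as $|\operatorname{Im}u|\to\infty$. Hence $4\pi^4\Delta$ is a monic quadratic polynomial in $\cos2\pi u$. Moreover

$$
\Delta(0)=W_2,\qquad\Delta(|\ell|-\tfrac12)=y(-|\ell|-\tfrac12)\,W_1 .
$$

So $4\pi^4\Delta=\cos^22\pi u-1$ on $\mathcal Z$.

Now let $z\to\infty$ in $\mathcal Z$, so that $|x_1|\to\infty$. Among the four points $u=i,2i,3i,4i$, at least two have their lattice $u+\mathbb Z$ at distance at least $\frac13$ from all $\pm x_r$. On such a lattice put $d_r=|v^2-x_r^2|$ and $m_r=\min_\pm|v\pm x_r|$. Then

$$
d_r\ge m_r\max(|v|,|x_r|),\qquad|P_1|\le\mathrm{const}\cdot|v|^2(d_1+d_2),\qquad|P_2|\le\mathrm{const}\cdot|v|^4 .
$$

A unit shift of $v$ changes $d_r$ by a bounded factor. Each summand of $\tau$ is therefore at most $\mathrm{const}\cdot(m_1^{-2}+m_2^{-2})/|x_1|$, and $\tau=O(1/|x_1|)$.

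Along a subsequence, the same two points work. At those points $\Delta_0$ tends to the fixed function $\Delta$, and two values determine a monic quadratic. It follows that the entire map

$$
z\longmapsto(\cos2\pi x_1+\cos2\pi x_2,\;\cos2\pi x_1\cos2\pi x_2)
$$

tends to $(0,-1)$ at infinity in $\mathcal Z$. By the maximum principle, it would be constant on any component of $\mathcal Z$ of positive dimension. Its fibres are countable, so there is no such component. ∎
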